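\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\usepackage{fullpage}

\newcommand{\BA}{\mathbb{A}}\newcommand{\BC}{\mathbb{C}}\newcommand{\BF}{\mathbb{F}}
\newcommand{\BG}{\mathbb{G}}\newcommand{\BP}{\mathbb{P}}\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}\newcommand{\CK}{\mathcal{K}}\newcommand{\CO}{\mathcal{O}}
\newcommand{\CU}{\mathcal{U}}\newcommand{\bH}{\mathbf{H}}
\newcommand{\GL}{\mathrm{GL}}\newcommand{\SL}{\mathrm{SL}}\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Frob}{\mathrm{Frob}}\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\ord}{\mathrm{ord}}\newcommand{\vol}{\mathrm{vol}}\newcommand{\diag}{\mathrm{diag}}
\newcommand{\rank}{\mathrm{rank}}\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ov}{\overline}\newcommand{\pr}[1]{\langle #1\rangle}

\theoremstyle{plain}
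\newtheorem{thm}{Theorem}[section]\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title{Stability of Mordell--Weil groups in Kummer towers over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\ell\geq5$ be a prime. We show that almost all elliptic curves of a given height over $\BF_q(t)$ have the same points over $\ov{\BF}_q(t^{1/\ell^\infty})$ as over $\ov{\BF}_q(t)$, as $q$ tends to infinity through prime powers that are prime to $6\ell$ and of odd order modulo $\ell$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $E$ be a non-isotrivial elliptic curve over $\BF_q(t)$ and let $\ell\nmid q$ be a prime. Each group $E(\ov{\BF}_q(t^{1/\ell^n}))$ is finitely generated, and one asks whether these groups stop growing with $n$. This is a function field counterpart of Mazur's question on the cyclotomic $\BZ_\ell$-extension of a number field.

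Both answers occur. Shioda \cite{Sh1} and Ulmer \cite{U1} found curves of unbounded rank. Prompted by a question of Ellenberg, Ulmer \cite{U3} then found curves of bounded rank. All these curves come from special constructions, and the behaviour of a typical curve has remained unknown. We determine it when no power of $q$ is congruent to $-1$ modulo $\ell$, see Theorem \ref{main}.

\subsection{Main result}
Fix a prime $\ell\geq5$ and integers $\alpha,\beta\geq1$, and put
\[r=\max(3\alpha,2\beta)\geq 3.\]
For $q$ prime to $6\ell$, consider the $q^{\alpha+\beta+2}$ equations
\begin{equation}\label{weier}
E:\ y^2=x^3+a(t)x+b(t),\qquad a,b\in\BF_q[t],\quad \deg a\leq\alpha,\quad \deg b\leq\beta .
\end{equation}
The contribution of the $n$-th layer to the L-function is
\[L_n(E,s)=\frac{L(E/\BF_q(t^{1/\ell^n}),s)}{L(E/\BF_q(t^{1/\ell^{n-1}}),s)},\qquad n\geq1.\]

\begin{defn}\label{adm}
Let $q$ be a prime power prime to $6\ell$, of order $e$ modulo $\ell$. We call $q$ admissible if
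\begin{itemize}
\item[(i)] $e$ is odd;
\item[(ii)] either $4\mid r$, or $r$ has an odd prime factor that does not divide $e\ell$.
\end{itemize}
\end{defn}

Condition (ii) says that $r$ does not divide $2(e\ell)^m$ for any $m$. For the family of all curves of height $N$ we have $(\alpha,\beta)=(4N,6N)$ and $r=12N$, so (ii) is automatic.

\begin{thm}\label{main}
As $q\to\infty$ through admissible prime powers, the proportion of the equations \eqref{weier} that define an elliptic curve with the following properties tends to $1$.
\begin{itemize}
\item[(1)] $E(\ov{\BF}_q(t^{1/\ell^\infty}))=E(\ov{\BF}_q(t))$, and this group is finitely generated.
\item[(2)] For every $n\geq1$, we have $L_n(E,s)\neq0$ whenever $q^{1-s}$ is a root of unity.
\item[(3)] $\ord_\ell L_n(E,1)$ is independent of $n$ for $n$ sufficiently large.
\end{itemize}
\end{thm}

The characteristic may be fixed or may vary with $q$. The point of the theorem is the order of the quantifiers: one exceptional set of curves serves for all $n$.

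\begin{remark}\label{sharp}
Suppose that $r$ is odd. If $q$ has even order modulo $\ell$, Ulmer's parity argument \cite{U2} shows that (2) fails at every layer for almost all $E$. So condition (i) cannot be dropped in general. The same argument applies to curves defined over a subfield of $\BF_q$ whose cardinality has even order modulo $\ell$. Hence exceptional curves can exist for admissible $q$ as well.
\end{remark}

\subsection{Strategy of proof}
The cohomology of all layers forms a free module $M$ of rank $r$ over $\Lambda=\BZ_\ell[[T]]$. Frobenius acts semilinearly on $M$, through a compact group $G$ attached to the family. A new point in the $n$-th layer forces Frobenius into the set $Z_n\subset G$ of elements that have a root of unity as an eigenvalue on $M\otimes_\Lambda\BZ_\ell[\mu_{\ell^n}]$.

Each $Z_n$ has measure zero because the monodromy is large. This is not enough, since a dense set of measure zero may contain every Frobenius element. We have to show that the \emph{closure} of $\bigcup_nZ_n$ has measure zero.

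For this we reduce modulo $\ell$. The rings $\BZ_\ell[\mu_{\ell^n}]/\ell$ converge to $\BF_\ell[[T]]$, as in the theory of the field of norms \cite{Wi}. By Hilbert's Theorem 90, a limit of elements of $Z_n$ with $n\to\infty$ preserves a proper summand of $M/\ell M$, and its determinant there lies in a small subgroup. We compute enough monodromy to apply Pink's theorem \cite{Pi}, and obtain an open subgroup of a special unitary group over a local field of characteristic $\ell$. A count of stable summands, in the manner of the Weyl integration formula, then shows that such limits form a null set.

\subsection{Related works}
The closest result is \cite[Thm.~5.2]{U3}: the curve $y^2+xy=x^3-t$ has rank zero over $\ov{\BF}_p(t^{1/\ell^\infty})$ if $\ell>3$ and $p\equiv1\pmod\ell$. Its proof uses Jacobi sums. In \cite[\S5.6]{U3} Ulmer suggests, for that curve, the condition that no power of $p$ be $-1$ modulo $\ell$, which is our condition (i). Other examples of bounded rank come from $p$-descent for $p\leq11$ \cite[\S6]{U3} and from surfaces dominated by products of curves \cite{Be}. We know of no earlier result that covers a positive proportion of the curves of a given height.

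Ellenberg \cite{El} brought Iwasawa theory and large Galois images to these towers. For recent work in characteristic zero, see \cite{MW}. Asvin G \cite{As} proved that characteristic polynomials of Frobenius converge $\ell$-adically in Kummer towers of curves. The idea that the high layers are governed by a limit is due to that paper, although we do not use its congruences. Our monodromy representation is a middle convolution in the sense of Katz \cite{Ka2}, and its matrices are a form of those of Dettweiler and Reiter \cite{DR}. Hall \cite{Ha} used middle convolution to prove large monodromy modulo $\ell$.

\subsection{Applications and further questions}
\begin{cor}
Suppose that $\alpha\leq8$ and $\beta\leq12$. For a proportion of the curves \eqref{weier} tending to $1$ as in Theorem \ref{main}, the Birch and Swinnerton-Dyer conjecture holds over $\BF_{q^m}(t^{1/\ell^n})$ for all $m$ and $n$.
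\end{cor}
\begin{proof}
The elliptic surface of $E$ is rational or K3, so the analytic and algebraic ranks over $\BF_{q^m}(t)$ agree \cite{ASD}. By (1) and (2), neither rank changes in the tower. Equality of the ranks implies the full conjecture \cite{Ta}, \cite{Mi}.
\end{proof}

Some questions are not answered here.
\begin{itemize}
\item When $r$ and $e$ are both even, the parity argument forces no zero. We expect Theorem \ref{main} to hold in this case, but do not prove it.
\item We expect that condition (ii) can be removed.
\item Our proof gives no rate of convergence in $q$.
\end{itemize}

\subsection{Organization}
The module $M$ is constructed in \S\ref{S2}, and its monodromy is computed in \S\ref{S3}. In \S\ref{S4} we study the sets $Z_n$ and their limit points. The theorem is deduced in \S\ref{S5}.

\subsection{Notations}
Fix a generator $z$ of $\BZ_\ell(1)$ and write $\Lambda=\BZ_\ell[[\BZ_\ell(1)]]=\BZ_\ell[[T]]$ with $z=1+T$. An element $\gamma\in\BZ_\ell^\times$ acts on $\Lambda$ by $z\mapsto z^\gamma$, and we write $w^{\gamma-1}=\gamma(w)/w$. For $n\geq1$, let $\CO_n=\BZ_\ell[\mu_{\ell^n}]$, viewed as a quotient of $\Lambda$, and let $K_n$ be its fraction field. Put
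\[R=\Lambda/\ell=\BF_\ell[[T]],\qquad F=\BF_\ell((T)),\]
so that $\CO_n/\ell=R/T^{\varphi(\ell^n)}$. Let $w\mapsto\ov w$ be the involution of $F$ with $\ov z=z^{-1}$. Its fixed field is $F^+=\BF_\ell((z+z^{-1}-2))$. Frobenius elements are geometric. We write $\vol$ for the Haar probability measure of a compact group.

\section{Geometry of the Kummer Tower}\label{S2}
In this section we attach a semilinear representation to the family \eqref{weier}. The parameter space is introduced in \S\ref{2.1} and the representation in \S\ref{2.2}. In \S\ref{2.3} we relate it to L-functions and points.

\subsection{The family}\label{2.1}
Put $\Delta=4a^3+27b^2$. In the affine space of pairs $(a,b)$ over $\BZ[1/6\ell]$, let $X$ be the open subscheme where $\Delta$ is separable of degree $r$ and $\Delta(0)\neq0$.

Every fibre of $X$ is non-empty. Indeed, $(a,b)\mapsto(a,a',b,b')(t_0)$ is surjective for each $t_0$, so the condition $\Delta(t_0)=\Delta'(t_0)=0$ has codimension two. Thus a general $\Delta$ is separable. It follows that
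\begin{equation}\label{count}
\#X(\BF_q)=q^{\alpha+\beta+2}(1+O(q^{-1})).
\end{equation}
A curve parametrized by $X$ has $r$ singular fibres over $\BA^1$, all of type $I_1$. Its $j$-invariant is integral at $\infty$. So the monodromy at $\infty$ has order dividing $12$, and the component group there has order at most $4$.

\begin{lem}\label{span}
For a point of $X(\BC)$, the $r$ vanishing cycles span $H^1(E_t,\BF_\ell)$.
\end{lem}
\begin{proof}
The vanishing cycles are primitive, and the monodromy group is generated by the transvections along them. If they were all proportional modulo $\ell$, then $E(\BC(t))$ would contain a point of order $\ell$. As $\ell\geq5$, this point would meet the identity component of every fibre. A non-zero section with this property has positive height \cite{Sh2}, a contradiction.
\end{proof}

Fix a ring $\CO\subset\BC$ of $S$-integers in a number field and a point $x_0=(a_0,b_0)\in X(\CO)$. We use $x_0\in X(\BC)$ as the base point.

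\subsection{The Iwasawa module}\label{2.2}
Let $\pi$ be the family of projective cubics \eqref{weier} over $\BA^1\times X$, and put $\CF=R^1\pi_*\BZ_\ell(1)$. This sheaf is lisse of rank two off $\{\Delta=0\}$. It is lisse of rank one on $\{\Delta=0\}$, which is finite \'etale over $X$. By the Picard--Lefschetz formula, its restriction to each fibre $\BA^1$ is the direct image of its restriction to $\{\Delta\neq0\}$, and the same holds modulo $\ell$.

Let $\CK$ be the inverse system of the sheaves $[\ell^n]_*(\BZ/\ell^n)$ on $\BG_m$. It is locally free of rank one over $\Lambda$, where $\Lambda$ carries the cyclotomic Galois action. Define
\[M=H^1_c(\BG_{m,\BC},\CF_{x_0}\otimes\CK),\qquad M_n=M\otimes_\Lambda\CO_n,\qquad \ov M=M/\ell M .\]
The residue characteristics do not divide $6\ell$, so $\CF\otimes\CK$ is tame on every fibre. By Deligne's theorem \cite[Cor.~2.1.2]{La}, its direct images with compact supports along $\BG_m\times X\to X$ are lisse. Hence $\pi_1(X,x_0)$ acts on $M$.

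Let $G$ be the image of this action. It is a compact group. Each $g\in G$ is semilinear with respect to the value $\gamma(g)\in\BZ_\ell^\times$ of the cyclotomic character.

\begin{prop}\label{free}
The $\Lambda$-module $M$ is free of rank $r$, and its formation commutes with extension of scalars. The space $\ov M/T\ov M$ contains a $G$-stable plane.
\end{prop}
\begin{proof}
The complex $R\Gamma_c(\BG_m,\CF_{x_0}\otimes\CK)$ is perfect over $\Lambda$. Its reduction modulo $(\ell,T)$ is $R\Gamma_c(\BG_m,\CF_{x_0}/\ell)$. Here $H^0_c=0$ because there are no punctual sections, and $H^2_c=0$ by Lemma \ref{span}. The Euler characteristic is $-r$. This proves the first assertion. Since $H^0_c(\BA^1,\CF_{x_0}/\ell)=0$, the stalk of $\CF/\ell$ at $t=0$ embeds in $H^1_c(\BG_m,\CF_{x_0}/\ell)$. The embedding is defined over all of $X$, so its image is $G$-stable.
\end{proof}

\subsection{L-functions and points}\label{2.3}
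Let $x\in X(\BF_q)$ correspond to $E$. It gives a conjugacy class $\Frob_x$ in $G$, with $\gamma(\Frob_x)=q^{-1}$. A twist of $V_\ell E$ by a Kummer character of order $\ell^n>1$ has no inertia invariants at $0$ or $\infty$. So Grothendieck's formula reads
\begin{equation}\label{L}
L_n(E,s)=\det\nolimits_{\BZ_\ell}(1-q^{1-s}\Frob_x\mid M_n).
\end{equation}

\begin{lem}\label{points}
For $x\in X(\BF_q)$, property \textup{(2)} of Theorem \ref{main} implies property \textup{(1)}.
\end{lem}
\begin{proof}
The group $E(\ov{\BF}_q(t^{1/\ell^n}))$ is finitely generated by the Lang--N\'eron theorem, so Frobenius acts on it with finite order. The Kummer map embeds its tensor product with $\BQ_\ell$ equivariantly in the cohomology of the $n$-th layer (see \cite{U4}). The part of this cohomology on which $\mu_{\ell^n}$ acts non-trivially is $\bigoplus_{1\leq i\leq n}M_i\otimes\BQ_\ell$. By (2) and \eqref{L}, the point $\sigma P-P$ is therefore torsion, for every point $P$ and every $\sigma\in\mu_{\ell^n}$.

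The tower is totally ramified at $t=0$, where $E$ has good reduction. So $\sigma P-P$ reduces to zero there, and its order is a power of the characteristic $p$. A point of order $p$ would make $j(E)$ a $p$-th power \cite[Lecture~1]{U4}. But $j(E)$ has simple poles in every layer. Hence $\sigma P=P$.
\end{proof}

\section{Monodromy of the Iwasawa Module}\label{S3}
In this section we restrict $M$ to the curve of translates of $x_0$. We find generators of its monodromy in \S\ref{3.1}, prove Zariski density in \S\ref{3.2}, and prove openness modulo $\ell$ in \S\ref{3.3}.

Let $C=\BA^1_\CO\setminus\{\Delta_0=0\}$, where $\Delta_0=4a_0^3+27b_0^2$. Map $C$ to $X$ by
\[\tau\longmapsto(a_0(t+\tau),b_0(t+\tau)).\]
Let $H\subset G$ be the image of $\pi_1(C_\BC,0)$. It is a compact group of $\Lambda$-linear maps.

\subsection{Explicit generators}\label{3.1}
Let $\Omega$ be a field over $\Lambda$ of one of two kinds: an extension of $F$, or $\ov{\BQ}_\ell$ with $z$ sent to a root of unity of order $\ell^n>1$. In both cases $z^{12}\neq1$ in $\Omega$. Put $M_\Omega=M\otimes_\Lambda\Omega$. By a reflection with eigenvalue $z$ we mean a conjugate of $\diag(z,1,\dots,1)$.

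\begin{prop}\label{gen}
The group $H$ has topological generators $B_1,\dots,B_r$ that act on $M_\Omega$ as reflections with eigenvalue $z$. The representation $M_\Omega$ is irreducible. Its dual is obtained by replacing $z$ with $z^{-1}$.
\end{prop}
\begin{proof}
By Proposition \ref{free} and comparison with singular cohomology, $M_\Omega$ is the local system on $C(\BC)$ with fibres
\[H^1_c(\BC\setminus\{\tau\},\CF_{x_0}\otimes\CK_\tau).\]
Here $\CK_\tau$ has rank one over $\Omega$ and monodromy $z$ around $\tau$, for a suitable orientation. The local monodromies at $\tau$ and $\infty$ do not have the eigenvalue $1$, so $H^1_c=H^1$. The assertion on the dual now follows from Poincar\'e duality.

Let $\tau$ move in a large disc, and take a base point $t$ outside it. The fundamental group of $C(\BC)\setminus\{\tau\}$ is free on standard loops: $\sigma_0$ around $\tau$, and $\sigma_1,\dots,\sigma_r$ around the zeros of $\Delta_0$. On $H^1(E_t,\Omega)$, the loop $\sigma_0$ acts by $z$, and $\sigma_i$ acts by the transvection $A_i$ along a vanishing cycle $v_i$.

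Our $H^1$ consists of the classes of cocycles $\xi$ with $\xi_i:=\xi(\sigma_i)\in\Omega v_i$ for $i\geq1$. Each class has a unique representative with $\xi(\sigma_0)=0$. Thus $M_\Omega=\bigoplus_{i\geq1}\Omega v_i$.

Moving $\tau$ around the $j$-th zero gives Artin's automorphism
\[\sigma_0\mapsto(\sigma_0\sigma_j)\sigma_0(\sigma_0\sigma_j)^{-1},\qquad
\sigma_j\mapsto\sigma_0\sigma_j\sigma_0^{-1},\qquad
\sigma_i\mapsto w\sigma_iw^{-1}\quad(0<i<j),\]
where $w=\sigma_0\sigma_j\sigma_0^{-1}\sigma_j^{-1}$. It fixes $\sigma_i$ for $i>j$. The values of $\xi$ on the three displayed images are
\[(1-z)z\xi_j,\qquad z\xi_j,\qquad \xi_i+(z-1)(1-A_i)\xi_j .\]
Adding the coboundary of $z\xi_j$ restores the normalization, and we obtain
\[(B_j\xi)_i=\begin{cases}
\xi_i+(A_i-1)\xi_j,& i<j,\\
z\xi_j,& i=j,\\
\xi_i+z(A_i-1)\xi_j,& i>j.
\end{cases}\]
So $B_j$ is a reflection with eigenvalue $z$ and fixed hyperplane $\{\xi_j=0\}$. In particular $M_\Omega$ has no non-zero invariants. By duality it has no non-zero coinvariants.

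Let $W\neq0$ be a stable subspace. It contains the line $(B_j-1)M_\Omega$ for some $j$. By the formula, it then contains $(B_i-1)M_\Omega$ whenever $v_i$ is not proportional to $v_j$. By Lemma \ref{span}, it contains all these lines. So $H$ acts trivially on $M_\Omega/W$, and $W=M_\Omega$.
\end{proof}

\subsection{Zariski density}\label{3.2}
Assume that $\Omega$ is algebraically closed. The next lemma is well known in characteristic zero (cf.~\cite[Ch.~1]{Ka1}).

\begin{lem}\label{torus}
A connected irreducible closed subgroup of $\GL_r(\Omega)$ that contains the torus $\diag(*,1,\dots,1)$ equals $\GL_r(\Omega)$.
\end{lem}
\begin{proof}
Write $\Omega^r=N_1\oplus N_0$ for the weight spaces of the torus, with $\dim N_1=1$. In the given group, the torus defines a subgroup $P$ that stabilizes $N_1$ and an opposite unipotent subgroup $P^-\subset1+\Hom(N_1,N_0)$, and $P^-P$ is dense. By irreducibility, $P^-N_1$ spans $\Omega^r$. Since $P^--1$ is an additive group stable under scalars, it equals $\Hom(N_1,N_0)$. Dually, the group contains $1+\Hom(N_0,N_1)$. These two subgroups generate $\SL_r$.
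\end{proof}

\begin{prop}\label{dense}
The Zariski closure $\bH$ of $H$ in $\GL(M_\Omega)$ contains $\SL(M_\Omega)$.
\end{prop}
\begin{proof}
A reflection that permutes the summands of a direct sum non-trivially has eigenvalue $-1$. So $\bH$ is primitive by Proposition \ref{gen}. By Clifford theory $M_\Omega=N\otimes N'$, where $\bH^0$ acts irreducibly on $N$ and trivially on $N'$, and each $B_j$ is a tensor product. The spectrum $(z,1,\dots,1)$ is not that of a tensor product with two factors of dimension at least two. Hence $\bH^0$ is irreducible or scalar.

In characteristic $\ell$, the element $z$ has infinite order. So $\bH^0$ contains the torus $\diag(*,1,\dots,1)$ through $B_1$, and Lemma \ref{torus} applies.

In characteristic zero, $\det\bH$ is finite. If $\bH^0$ were scalar, $\bH$ would be a finite primitive reflection group of rank $r\geq3$. In such a group every reflection has order $2$ or $3$ \cite{ST}, whereas $B_1$ has order at least $5$. So $\bH^0$ is irreducible. The eigenvalues $1,z,z^{-1}$ of $\Ad B_1$ are distinct, so the torus through $B_1$ normalizes the Lie algebra of $\bH^0$, and hence $\bH^0$. By Lemma \ref{torus}, the two groups generate $\GL_r$. Thus $\bH^0$ is a non-central normal subgroup of $\GL_r$.
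\end{proof}

\subsection{Openness modulo $\ell$}\label{3.3}
Put $V=\ov M\otimes_RF$, and let $\ov H$ be the image of $H$ in $\GL(\ov M)$. By Proposition \ref{gen}, the group $\ov H$ preserves a non-degenerate sesquilinear form on $V$ relative to $F/F^+$. The form is unique up to a scalar, so by Hilbert's Theorem 90 we may take it to be Hermitian.

We use the following case of Pink's theorem \cite[Thm.~0.2]{Pi}. No non-standard isogenies intervene, because the characteristic is at least $5$.

\begin{fact}\label{pink}
Let $\mathbf G$ be an absolutely simple adjoint group over a local field $F_1$ of characteristic at least $5$. Let $\Gamma\subset\mathbf G(F_1)$ be compact and Zariski dense. Then there are a closed subfield $F_0\subset F_1$ of finite index and a model $\mathbf G_0$ of $\mathbf G$ over $F_0$ with the following properties. We have $\Gamma\subset\mathbf G_0(F_0)$, and the commutators of $\Gamma$ topologically generate an open subgroup of $\widetilde{\mathbf G}_0(F_0)$, where $\widetilde{\mathbf G}_0$ is the simply connected cover.
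\end{fact}

\begin{prop}\label{open}
The group $\ov H$ contains a compact open subgroup $\CU$ of $\SU(V)$.
\end{prop}
\begin{proof}
By Proposition \ref{dense}, Fact \ref{pink} applies to the image of $\ov H$ in the projective unitary group of $V$ over $F_1=F^+$. The minimal polynomial of $\Ad B_1$ has roots $1,z,z^{-1}$, and its coefficients lie in $F_0$. So $z+z^{-1}\in F_0$, which forces $F_0=F^+$. Take for $\CU$ the closure of the commutator subgroup of $\ov H$.
\end{proof}

\section{Roots of Unity in the Spectrum of Frobenius}\label{S4}
In this section we control all layers at once. After a lemma on units in \S\ref{4.1}, we describe the limit points of the sets $Z_n$ in \S\ref{4.2}. We show that they form a null set in \S\ref{4.3}, and treat a single layer in \S\ref{4.4}.

Fix a divisor $e$ of $\ell-1$ that satisfies (i) and (ii) of Definition \ref{adm}. Let $G_e$ be the compact open set of $g\in G$ such that $\gamma(g)$ has order $e$ modulo $\ell$. Put
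\[Z_n=\{g\in G_e:\ \text{the $\BZ_\ell$-linear map $g$ on $M_n$ has a root of unity as an eigenvalue}\}.\]
Only finitely many roots of unity have a given degree over $\BQ_\ell$, so $Z_n$ is closed. We call a closed set $Z\subset G_e$ \emph{negligible} if
\[\vol\{h\in H: hg\in Z\}=0\qquad\text{for every }g\in G_e.\]

\subsection{Preliminaries}\label{4.1}
Let $\gamma\in\BZ_\ell^\times$ have order $e$ modulo $\ell$. For a finite extension $k$ of $\BF_\ell$, put $R_k=k[[T]]$ and $U_k=1+TR_k$, with $\gamma$ acting $k$-linearly. We write $U=U_{\BF_\ell}$, and $\pr y$ for the principal part of a unit $y$. Put $\theta=\gamma(T)/T$, and define the closed subgroup
\[\Theta_k=z^{\BZ_\ell}\cdot\pr\theta^{\BZ_\ell}\cdot U_k^{\gamma-1}\subset U_k .\]

\begin{lem}\label{units}\
\begin{itemize}
\item[(1)] The group $U^-=\{u\in U:u\ov u=1\}$ has infinite image in $U/\Theta_{\BF_\ell}$.
\item[(2)] If $k\neq\BF_\ell$, the kernel $U_k^0$ of the norm $U_k\to U$ has infinite image in $U_k/\Theta_k$.
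\end{itemize}
\end{lem}
\begin{proof}
We work in $R_k/T^{\ell^n}=k[\BZ/\ell^n]$. Let $U_{k,n}$ be its group of principal units, and let $f=[k:\BF_\ell]$. Let $N$ be the number of orbits of $\gamma$ on the non-zero elements of $\BZ/\ell^n$. Then $N\geq n(\ell-1)/e$. The ring of $\gamma$-invariants has dimension $N+1$ over $k$. So the invariants of $U_{k,n}$, and hence its coinvariants, have order $\ell^{fN}$.

The elements $z$ and $\pr\theta$ of $U_{k,n}$ have order at most $\ell^n$. There are two cases.
\begin{itemize}
\item If $e=1$, then $N\geq4n$.
\item If $e>1$, then $N\geq2n$ because $e$ is odd. Moreover $\gamma-1\in\BZ_\ell^\times$, so $z\in(U^-)^{\gamma-1}$.
\end{itemize}

(1) Decompose $U=U^+\times U^-$ under the involution. As $\theta/\ov\theta$ is a power of $z$, the projection of $\Theta_{\BF_\ell}$ to $U^-$ is $z^{\BZ_\ell}(U^-)^{\gamma-1}$. Since $\gamma$ has odd order modulo $\ell^n$, multiplication by $-1$ permutes the $N$ orbits freely. So the plus and minus parts of the invariants of $U_{\BF_\ell,n}$ both have order $\ell^{N/2}$, and the same holds for the coinvariants. After dividing the minus part by $z$, at least $\ell^n$ elements remain in either case. Let $n\to\infty$.

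(2) The norm is surjective on every higher unit group. Hence the image of $U_k^0$ in the coinvariants of $U_{k,n}$ has order $\ell^{(f-1)N}\geq\ell^N$. After dividing by $z$ and $\pr\theta$, at least $\ell^n$ elements remain in either case.
\end{proof}

\subsection{Degenerate pairs}\label{4.2}
A \emph{pair} $(W,k)$ is a direct summand $W$ of $\ov M$ with an $R$-linear action of a finite field $k\supset\BF_\ell$. Then $W$ is free over $R_k$.

We say that a semilinear automorphism $g$ \emph{preserves} the pair if $gW=W$ and $g$ commutes with $k$. In that case let $Y$ be the matrix of $g$ in an $R_k$-basis of $W$. The class of $\pr{\det Y}$ modulo $U_k^{\gamma-1}$, where $\gamma=\gamma(g)$, does not depend on the basis.

\begin{defn}
A pair preserved by $g$ is degenerate for $g$ if $\pr{\det Y}\in\Theta_k$. Let $D\subset G_e$ be the set of elements that have a degenerate pair $(W,k)$ such that
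\begin{equation}\label{ranks}
0<\rank_RW<r,\qquad\text{and}\qquad k\neq\BF_\ell\ \text{ if }\ \rank_RW=r/2 .
\end{equation}
\end{defn}

Concretely, a degenerate pair of rank $o$ over $R_k$ is given by a split $R$-linear injection $\iota:R_k^o\to\ov M$, a matrix $Y\in\GL_o(R_k)$, exponents $c_1,c_2\in\BZ_\ell$ and a unit $w\in U_k$, subject to
\begin{equation}\label{data}
g\circ\iota=\iota\circ Y\circ\gamma,\qquad \pr{\det Y}=z^{c_1}\pr\theta^{c_2}w^{\gamma-1}.
\end{equation}
There are finitely many choices of $(k,o)$. The other data range over compact sets, and both equations are continuous in the data and in $g$. So $D$ is closed.

\begin{prop}\label{limit}
The set $Z_\infty=D\cup\bigcup_{n\geq1}Z_n$ is closed.
\end{prop}
\begin{proof}
Let $g\in Z_n$. We show that \eqref{data} has a solution modulo $T^{\varphi(\ell^n)}$ that satisfies \eqref{ranks}. By the compactness just noted, a limit of elements of $Z_n$ with $n\to\infty$ then lies in $D$, and this proves the proposition.

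Let $K\subset K_n$ be the fixed field of $\gamma=\gamma(g)$, and let $d=[K_n:K]$. Then $d$ is $e$ times a power of $\ell$. The map $g^d$ is $K_n$-linear on $M_n\otimes\BQ_\ell$ and has a root of unity $\omega$ as an eigenvalue. Let $\Psi$ be the minimal polynomial of $\omega$ over $K$.

The kernel of $\Psi(g^d)$ is non-zero and stable under $K_n$ and $g$. It is therefore a module over the cyclic algebra $(K_n\otimes_KK(\omega),\gamma,\omega)$, which is central simple of degree $d$ over $K(\omega)$. Choose a simple submodule, and let $W_n$ be its intersection with $M_n$. Then $W_n$ is a $g$-stable direct summand. Its rank over $\CO_n$ is $[K(\omega):K]$ times the index of the algebra, and the index divides $d$.

Let $\omega_0$ be the prime-to-$\ell$ part of $\omega$. Put $\CO'=\BZ_\ell[\omega_0]$, $k=\CO'/\ell$ and $f=[k:\BF_\ell]$. As $K(\mu_{\ell^\infty})$ is totally ramified over $\BQ_\ell$, we obtain
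\[\rank_{\CO_n}W_n=fo,\qquad\text{where $o$ divides a power of $e\ell$}.\]
A suitable power of $g^d$ acts on $W_n$ as $\omega_0$. This makes $W_n$ a free module of rank $o$ over the discrete valuation ring $\CO_n\otimes\CO'$, and $g$ commutes with $\CO'$.

We check \eqref{ranks}. Suppose that $fo=r$. Then $\ov M/T\ov M$ is a $k$-vector space, with $k$ generated by a power of $g$. The plane of Proposition \ref{free} is a $k$-subspace, so $f\leq2$ and $r\mid2o$. This contradicts Definition \ref{adm}(ii). The case $fo=r/2$ with $f=1$ is excluded in the same way.

Let $y\in(\CO_n\otimes\CO')^\times$ be the determinant of the matrix of $g$ on $W_n$. Its norm from $K_n(\omega_0)$ to $K(\omega_0)$ is the determinant of $g^d$, a root of unity. So the norm of $\pr y$ is an $\ell$-power root of unity in $K(\omega_0)$, and hence in $K$. If $e>1$, it equals $1$. If $e=1$, it is the norm of a power of $z$.

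By Hilbert's Theorem 90, we have $\pr y=z^{c_1}w_1^{\gamma-1}$ for some $w_1\in K_n(\omega_0)^\times$. Write $w_1$ as a product of $T^{c_2}$, a root of unity in $\CO'$ and a principal unit $w$. Taking principal parts gives
\[\pr y=z^{c_1}\pr\theta^{c_2}w^{\gamma-1}.\]
Since $(\CO_n\otimes\CO')/\ell=R_k/T^{\varphi(\ell^n)}$, reduction modulo $\ell$ gives the required solution.
\end{proof}

\subsection{The measure of the degenerate set}\label{4.3}
We identify a direct summand of $\ov M$ with its span in $V$, and call it Lagrangian if $W=W^\perp$. If $(W,k)$ is degenerate for $g$, then so is $(W,\BF_\ell)$, as one sees by taking norms. Hence each element of $D$ has a degenerate pair of one of the following types:
\begin{itemize}
\item[(I)] $k=\BF_\ell$, and $W$ is non-zero, proper and not Lagrangian;
\item[(II)] $k\neq\BF_\ell$, and $W$ is Lagrangian.
\end{itemize}
Let $\CU$ be as in Proposition \ref{open}.

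\begin{lem}\label{stab}
The pairs of types \textup{(I)} and \textup{(II)} form countably many $\CU$-orbits. For each such pair, the homomorphism
\[\delta:\Stab_\CU(W,k)\longrightarrow U_k/\Theta_k,\qquad h\longmapsto\pr{\det\nolimits_{R_k}(h|W)}\]
has infinite image.
\end{lem}
\begin{proof}
Put $I=W\cap W^\perp$. Write $V=(I\oplus I')\perp W_1\perp W_2$, with $I'$ isotropic and $W=I\oplus W_1$. The stabilizer of $W$ in $\mathrm U(V)$ contains $\GL(I)\times\mathrm U(W_1)\times\mathrm U(W_2)$. An element of $\GL(I)$ with determinant $y$ has determinant $y/\ov y$ on $V$. In type (II) we have $W=I$, and the stabilizer of the pair contains $\GL_{k((T))}(W)$.

By Witt's theorem, $\mathrm U(V)$ has finitely many orbits on subspaces. All $F$-linear actions of a given $k$ on a Lagrangian $W$ are conjugate under $\GL(W)$. In both types, the determinants on $V$ of the stabilizer have finite index in the norm-one group of $F/F^+$. So our pairs lie in finitely many $\SU(V)$-orbits. The first assertion follows, since $\CU$ has countable index.

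In type (I), we define a continuous homomorphism $\phi:U^-\to\SU(V)$ that stabilizes $W$ and satisfies $\det(\phi(u)|W)=u$. To do so, let $\phi(u)$ scale one line in each of $I,W_1,W_2$, anisotropic in the last two, by the following factors:
\[
\begin{array}{c|ccc}
&I&W_1&W_2\\ \hline
I=0&1&u&u^{-1}\\
I\neq0,\ W_2\neq0&u&1&u^{-2}\\
I\neq0,\ W_2=0&u^{-1}&u^2&1
\end{array}
\]
By the definition of type (I), each space with a factor other than $1$ is non-zero. In type (II), put $\phi(u)=\diag(u,1,\dots,1)\in\GL_{k((T))}(W)$ for $u\in U_k^0$. This again lies in $\SU(V)$.

In both cases $\phi^{-1}(\CU)$ has finite index in the source. The second assertion now follows from Lemma \ref{units}.
\end{proof}

\begin{prop}\label{Dnull}
The set $D$ is negligible.
\end{prop}
\begin{proof}
Membership in $D$ depends only on the action on $\ov M$, and $\CU\subset\ov H$. By Fubini's theorem it is enough to prove that $\vol\{h\in\CU:hg\in D\}=0$ for all $g\in G_e$. By Lemma \ref{stab}, we may restrict to those $h$ for which $hg$ has a degenerate pair in the $\CU$-orbit of one pair $P_0$.

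Reduce modulo $T^m$, and let $\CU_m$ be the image of $\CU$. For each $P$ in the $\CU_m$-orbit of the reduction of $P_0$, we have a homomorphism
\[\delta_m:\Stab_{\CU_m}(P)\longrightarrow U_k/\Theta_k(1+T^mR_k).\]
The order $N_m$ of its image does not depend on $P$. By Lemma \ref{stab}, $N_m\to\infty$.

Suppose that $P$ is degenerate modulo $T^m$ for both $h_1g$ and $h_2g$. Then $h_2h_1^{-1}$ stabilizes $P$ and lies in the kernel of $\delta_m$. So each $P$ accounts for at most $\#\Stab_{\CU_m}(P)/N_m$ elements $h\in\CU_m$. Summing over the orbit gives at most $\#\CU_m/N_m$ elements. The volume in question is therefore at most $1/N_m$ for every $m$.
\end{proof}

\subsection{A single layer}\label{4.4}
We use the Goursat--Kolchin--Ribet criterion \cite[Prop.~1.8.2]{Ka1} in the following form.

\begin{fact}\label{gkr}
Let $\rho_1,\dots,\rho_d$ be $r$-dimensional representations of a group over $\ov{\BQ}_\ell$, each with Zariski closure containing $\SL_r$. Suppose that, for $i\neq j$, neither $\rho_i$ nor its dual is a twist of $\rho_j$ by a character. Then the Zariski closure of the image of $\bigoplus\rho_i$ contains $\SL_r^d$.
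\end{fact}

\begin{prop}\label{Znull}
Each $Z_n$ is negligible.
\end{prop}
\begin{proof}
Fix $g\in G_e$ and a root of unity $\omega$. The image of $H$ in $\GL(M_n)$ is a compact $\ell$-adic Lie group. Let $\bH$ be its Zariski closure in $\GL(M_n\otimes\ov{\BQ}_\ell)$. If the polynomial function $h\mapsto\det_{\BZ_\ell}(\omega-hg)$ vanished on a set of positive volume, it would vanish on an open set, and hence on a component of $\bH$. We rule this out.

Write $M_n\otimes\ov{\BQ}_\ell=\bigoplus M_\zeta$, where $\zeta$ runs over the primitive $\ell^n$-th roots of unity and $z$ acts on $M_\zeta$ by $\zeta$. The element $g$ permutes the summands in cycles of odd length $d$. So no cycle contains both $\zeta$ and $\zeta^{-1}$. The spectrum of $B_1$ on $M_\zeta$ is $(\zeta,1,\dots,1)$, with $r\geq3$. Hence, by Proposition \ref{dense}, Fact \ref{gkr} applies to the summands of each cycle.

A cycle contributes a factor $\det(\omega^d-h_1g_1\cdots h_dg_d)$ to our function, where $h_i$ and $g_i$ are the blocks of $h$ and $g$. As $h$ runs over a component of $\bH$, the product $h_1g_1\cdots h_dg_d$ covers a coset of $\SL_r$. So no factor vanishes identically on the component. The component is irreducible, so neither does the product of the factors.
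\end{proof}

\section{Stability of Mordell--Weil Groups}\label{S5}
In this section we prove Theorem \ref{main}. In \S\ref{5.1} we reduce its three assertions to the condition $\Frob_x\notin Z_\infty$. In \S\ref{5.2} we apply the Chebotarev density theorem.

\subsection{Reduction}\label{5.1}
\begin{prop}\label{red}
Let $q$ have order $e$ modulo $\ell$, and let $x\in X(\BF_q)$. If some element $g$ of the class $\Frob_x$ lies outside $Z_\infty$, then the curve $E$ attached to $x$ has properties \textup{(1)--(3)} of Theorem \ref{main}.
\end{prop}
\begin{proof}
Property (2) follows from \eqref{L}, and property (1) from Lemma \ref{points}.

For (3), note that a degenerate pair of rank one satisfies \eqref{ranks}, because $r\geq3$. As $g\notin D$, compactness gives an integer $m$ such that
\begin{equation}\label{noline}
gv\not\equiv\theta^{-c}v\pmod{T^m}\qquad\text{for all }v\in\ov M\setminus T\ov M\text{ and }c\in\BZ.
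\end{equation}
Take $n$ with $\varphi(\ell^n)\geq m$. Let $Q_n$ be the finite cokernel of $1-g$ on $M_n$. By \eqref{L}, its length is $\ord_\ell L_n(E,1)$.

We claim that $\ell Q_n=0$. Otherwise there is $w\in M_n\setminus\ell M_n$ with $gw\equiv w\pmod{\ell^2}$. Write $w=T^cv$ with $v\notin TM_n$ and $c<\varphi(\ell^n)$. Then $\theta^cgv\equiv v\pmod\ell$, contrary to \eqref{noline}.

Thus $Q_n$ is the cokernel of $1-g$ on $\ov M/T^{\varphi(\ell^n)}\ov M$, and its dimension is non-decreasing in $n$. This dimension equals that of the kernel. By \eqref{noline}, the kernel consists of multiples of $T^{\varphi(\ell^n)-m}$. So $\dim Q_n\leq rm$, and $\dim Q_n$ is eventually constant.
\end{proof}

\subsection{Proof of main theorem}\label{5.2}
There are finitely many possible orders $e$, so we fix one. A point of $X(\BQ)$ is integral at all but finitely many primes. For each remaining prime $p\nmid6\ell$, a point of $X(\ov{\BF}_p)$ lifts to a number field. So finitely many choices of $(\CO,x_0)$ account for all characteristics. We fix one, and consider those $q$ whose characteristic lies below a prime of $\CO$.

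By Propositions \ref{limit}, \ref{Dnull} and \ref{Znull}, the set $Z_\infty$ is closed and negligible. Write it as a decreasing intersection of compact open sets $Y_i\subset G_e$. The functions
\[g\longmapsto\vol\{h\in H:hg\in Y_i\}\]
on $G_e$ are continuous and decrease to zero. By Dini's theorem they converge uniformly. So for each $\varepsilon>0$ there is a compact open set $Y\supset Z_\infty$ such that
\begin{equation}\label{eps}
\vol\{h\in H:hg\in Y\}<\varepsilon\qquad\text{for all }g\in G_e.
\end{equation}

Let $G_q\subset G$ be the monodromy group of $X_{\ov{\BF}_q}$, with base point obtained by specializing $x_0$. The curve $C$ is the complement in $\BP^1_\CO$ of a finite \'etale divisor. By specialization of the tame fundamental group \cite[Exp.~XIII]{SGA}, a lisse sheaf on $C$ has the same monodromy group on all geometric fibres. Hence $H\subset G_q$.

The Frobenius elements of the points of $X(\BF_q)$ lie in a single coset $G_qg_q\subset G_e$. This coset is a union of cosets of $H$, so by \eqref{eps} the set $Y$ has relative volume at most $\varepsilon$ in it.

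Let $Z$ be the set of elements whose whole conjugacy class lies in $Z_\infty$. The set $Y$ is pulled back from a finite quotient of $G$ that does not depend on $q$. Apply the Chebotarev density theorem to the corresponding finite \'etale cover of $X$. By the Lang--Weil estimate, its error term is $O(q^{-1/2})$ uniformly in the characteristic (cf.~\cite[\S9.7]{KS}). We obtain
\[\#\{x\in X(\BF_q):\Frob_x\subset Z\}\leq\bigl(\varepsilon+O_\varepsilon(q^{-1/2})\bigr)\,\#X(\BF_q).\]
By Proposition \ref{red}, every other point of $X(\BF_q)$ gives a curve with properties (1)--(3). Since $\varepsilon$ is arbitrary, the theorem follows from \eqref{count}.\qed

\begin{remark}
The parity of $e$ is essential in Lemma \ref{units}(1) and in Proposition \ref{Znull}. If $e$ is even, the involution lies in the closed group generated by $\gamma$, and $U^-$ has trivial coinvariants. This agrees with the forced zeros of Remark \ref{sharp}.
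\end{remark}

\end{document}
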